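# Approximate Equilibria in Directed Network Design Games Are Hard to Compute

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study directed network design games with fair cost sharing, in which every player chooses a path. We show that, for every constant $\rho$, computing a $\rho$-approximate pure Nash equilibrium is UEOPL-hard, even in acyclic networks. Hence no polynomial-time algorithm achieves a constant factor, under standard cryptographic assumptions. With quasi-polynomial reductions, the hardness extends to the factor $2^{\log^{1-\varepsilon}M}$ for games of size $M$. We also give a deterministic polynomial-time algorithm with factor $O(n^{2/3}\log^2 n)$ for $n$ players.

The algorithm starts from a principle that Giannakopoulos, Noarov and Schulz used for weighted congestion games: the Price of Anarchy of a *group* of players limits how strongly that group can react to players with much smaller costs. The algorithm enforces such a limit. The reduction builds groups for which it cannot be enforced efficiently, and uses them as amplifiers.

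## 1 Introduction

*Network design games*, introduced by Anshelevich et al. [ADK+08], are a basic model of selfish network formation. Each player selects a path between her two terminals in a directed graph, and the users of an edge split its cost equally. These are congestion games, so Rosenthal's potential [Ros73] guarantees a pure Nash equilibrium. Finding one is PLS-complete [Syr10].

One therefore looks for a *$\rho$-approximate* equilibrium, in which no player can divide her cost by more than $\rho$. If all $n$ players ignore each other and take cheapest paths, the result is an $n$-approximate equilibrium. For congestion games with increasing polynomial costs of fixed degree, a constant factor is achievable in polynomial time. This paper asks whether the same is true of network design, and answers in the negative.

### 1.1 Related Work

Anshelevich et al. [ADK+08] showed that best-response dynamics can take exponentially long. Syrgkanis [Syr10] proved PLS-completeness of exact equilibria in directed networks, and Bilò et al. [BFMM21] did so in undirected ones. Giannakopoulos [Gia23] gave a smoothed FPTAS, and recorded the lack of worst-case algorithms beyond a special facility location case. We know of no earlier hardness result for a constant $\rho>1$.

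The closest positive result is also in [BFMM21]. It achieves a constant factor in quasi-polynomial time and a factor $n^\varepsilon$ in polynomial time. It concerns *monotone* games, where supersets of strategies are strategies, so a player may help to pay for edges that she does not need. An approximate equilibrium of that game need not survive when these edges are dropped. Throughout this paper, strategies are paths.

For general increasing costs, approximate equilibria are PLS-hard for every factor [SV08, ST25]. Those reductions use resources whose cost jumps steeply when one player arrives. Under fair sharing, one player changes another's cost by a factor of at most two.

For polynomial costs, Caragiannis et al. [CFGS11] introduced an algorithm that treats the players in phases, from large costs to small ones. Giannakopoulos, Noarov and Schulz [GNS22] ran it directly on weighted games. Their "Key Property" bounds the potential released in a phase, and they derive it from a Price of Anarchy bound that holds for every group of players. This derivation is the starting point of our algorithm.

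### 1.2 Our Results and Techniques

Our main result concerns the class UEOPL of Fearnley et al. [FGMS20]. It contains the P-matrix linear complementarity problem and unique sink orientations. It is hard on average if learning with errors and iterated squaring are both hard [BCH+22].

**Theorem 1.** *For every constant $\rho\ge1$, computing a $\rho$-approximate equilibrium of a network design game on a directed acyclic graph is UEOPL-hard. For every $\varepsilon>0$, the same holds under quasi-polynomial reductions for $\rho=2^{\log^{1-\varepsilon}M}$, where $M$ is the size of the game.*

We complement it with what is, to our knowledge, the first sublinear guarantee for path strategies in general directed networks.

**Theorem 2.** *An $O(n^{2/3}\log^2n)$-approximate equilibrium of a directed network design game can be computed in deterministic polynomial time.*

We do not prove PLS-hardness, and the range between the two factors remains open.

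The Price of Anarchy of network design is $n$, so the argument of [GNS22] gives nothing as it stands. Our algorithm reroutes whole groups until no group can save more than a factor $O(n^{2/3}\log n)$. The Key Property then follows.

The reduction concerns the opposite situation. A group that could save a large factor, but needs a hard-to-find witness to do so, can be steered by much cheaper players who supply the witness. It then passes the witness on at a *larger* cost scale. We stack such groups on geometrically growing scales, and so carry the output of a cheap circuit back to its expensive input.

Stacking requires each group to regenerate the encoded witness that drives the next one. For this we use a probabilistically checkable proof in which every symbol of the proof can itself be checked. This idea comes from the self-correctable proofs of Gur, Ramnarayan and Rothblum [GRR20]. We also borrow the embedding of label cover into paths from Dodis and Khanna [DK99], the purification of ambiguous signals from Deligkas et al. [DFHM22], and the recursive halving of a line from [FGMS20].

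The proofs of Lemmas 2 and 5 are in the Appendix.

## 2 Model and Notation

A game consists of a directed graph with $m$ edges, rational edge costs $c_e\ge0$, and $n$ players, each with a source and a sink. A *state* $\mathbf s$ gives each player $u$ a source–sink path $s_u$. The *load* $x_e(\mathbf s)$ is the number of paths containing $e$. The costs of a player $u$ and of a group $R$ are
$$C_u(\mathbf s)=\sum_{e\in s_u}\frac{c_e}{x_e(\mathbf s)},\qquad C_R(\mathbf s)=\sum_{u\in R}C_u(\mathbf s).$$
A *$\rho$-move* is a unilateral deviation that divides the player's cost by more than $\rho$. A *$\rho$-equilibrium* is a state with no $\rho$-move.

Let $H_x$ be the $x$-th harmonic number, and put $H=H_{2n}$. Under a unilateral deviation, the potential $\Phi(\mathbf s)=\sum_ec_eH_{x_e(\mathbf s)}$ changes exactly as the deviating player's cost does. For $0\le r\le x$, reading $0/0$ as $0$, we have
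$$\frac rx\le H_x-H_{x-r}\le\frac rxH_x.\tag{1}$$

We reduce from the following problem, which we call LINE. An instance of size $N$ consists of circuits $V(t,w)$ and $S(w)$, where $t$ has $\ell$ bits, and a string $w_0$ with $V(0,w_0)=1$. Call $w$ a *witness for $t$* if $t<2^\ell$ and $V(t,w)=1$. A solution is either

- a number $t$ and a witness $w$ for $t$ such that $S(w)$ is not a witness for $t+1$, or
- a *collision*, that is, two distinct witnesses for the same $t$.

Reading $V(t,w)$ as "$w$ is a vertex of potential $t$" gives the UEOPL-complete problem UniqueForwardEOPL+1 of [FGMS20]. So LINE is UEOPL-hard.

## 3 The Algorithm

This section proves Theorem 2. It comes first because its Key Property identifies the obstacle that the reduction has to overcome.

### 3.1 The Price of Anarchy of a Group

Fix a state $\mathbf s$ and let $f_e(r)=c_er/(r+x_e(\mathbf s))$. This function is nondecreasing and concave, with $f_e(0)=0$. A *proposal* gives new paths to a nonempty group $R$. If $r_e$ of these paths contain $e$, its *price* is $F=\sum_ef_e(r_e)$.

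**Lemma 1.** *Carrying out a proposal with $F\le C_R(\mathbf s)/(4H)$ lowers the potential by at least $C_R(\mathbf s)/2$.*

*Proof.* Consider an edge of load $x$ that lies on $o$ old paths and $r$ new paths of $R$. By (1), its potential drops by
$$c_e(H_{x+r}-H_{x+r-o})-c_e(H_{x+r}-H_x)\ge\frac{c_eo}{x+r}-Hf_e(r)\ge\frac{c_eo}{x}-(H+1)f_e(r).$$
Summing over the edges gives at least $C_R(\mathbf s)-2HF$. ∎

Put $\gamma=\lceil24n^{2/3}H\rceil$. The next lemma takes the place of the group Price of Anarchy bound in [GNS22].

**Lemma 2.** *Given a state, a set $B$ of players and a set $E'$ of edges, consider the proposals for groups $R\subseteq B$ that use only $E'$. In polynomial time one can either find one with $F\le C_R(\mathbf s)/(4H)$, or conclude that all of them satisfy $C_R(\mathbf s)\le\gamma F$.*

### 3.2 Description of the Algorithm

Let $\delta_u$ be the cost of a cheapest path for $u$ when she is alone. Every path costs her at least $\delta_u/n$ in every state. Players with $\delta_u=0$ never need to move. Set
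$$p=2H\gamma+1,\qquad g=8m^2n^3p,\qquad b_i=g^{-i}\max_u\delta_u,$$
$$B_i=\{u:b_{i+1}<\delta_u\le b_i\},\qquad E_i=\{e:c_e\le nb_i\}.$$

**Algorithm 1.** Start with every player on a cheapest path. For $i=-1,0,1,\dots$, up to the last nonempty class, run *phase $i$*, which repeats the following steps until neither applies.

1. If a player of $B_i$ has a $p$-move, let her best-respond.
2. If Lemma 2 finds a proposal for $B_{i+1}$ and $E_{i+1}$, carry it out.

A best response of $u\in B_i$ costs her at most $b_i$. Hence players of $B_i$ only ever use edges of $E_i$.

### 3.3 Running Time

In phase $i$ only edges of $E_i$ change load, and their total potential is at most $Hmnb_i$. By Lemma 1 and $p\ge2$, every step lowers the potential by at least $b_{i+2}/(2n)$. So a phase has at most $2Hmn^2g^2$ steps. The number of phases is polynomial in the encoding length of the costs.

### 3.4 Approximation Factor

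**Theorem 3 (Key Property).** *For $i\ge0$, phase $i$ lowers the potential by at most $2pmnb_{i+1}$.*

*Proof.* Let $\mathbf s$ be the first state of the phase, $\Delta$ the drop in potential, and $R$ the players of $B_i$ who move. The edges of $E_{i+1}$ have total cost at most $\tau=mnb_{i+1}$. On all other edges only $R$ changes the load, so (1) gives
$$\Delta\le H\,(C_R(\mathbf s)+\tau).$$

Regard the final paths of $R$ as a proposal at $\mathbf s$, and take $e\notin E_{i+1}$. At least $r_e$ best responses in this phase choose a path through $e$. After each of the first $r_e$, its load is at most $x_e(\mathbf s)+r_e$. Together these movers pay at least $f_e(r_e)$ for $e$ just after moving.

The costs just after all the $p$-moves sum to at most $\Delta/(p-1)$. Therefore $F\le\Delta/(p-1)+\tau$. Since phase $i-1$ ended at $\mathbf s$, Lemma 2 gives $C_R(\mathbf s)\le\gamma F$. Combining the inequalities, $\Delta\le\Delta/2+H(\gamma+1)\tau$, so $\Delta\le2p\tau$. ∎

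*Proof of Theorem 2.* A player who makes a $p$-move in phase $i$ pays at most $2\Delta$ before and after it. By Theorem 3, every edge whose load changes in phase $i$ or later therefore costs at most $4pmn^2b_{i+1}$. These edges cost at most $b_i/(2n)$ in total.

A player of $B_{i-1}$ has no $p$-move at the end of phase $i-1$, and she never moves again. Each of her paths costs her at least $b_i/n$. Later phases thus multiply its cost by a factor between $1/2$ and $3/2$. The final state is a $3p$-equilibrium. ∎

## 4 The Reduction

This section proves Theorem 1. Fix an instance of LINE, and put $K=\lceil7\rho\rceil$ and $\Lambda=K^{20}$. All claims about the players' choices refer to an arbitrary $\rho$-equilibrium of the finished game.

### 4.1 Links and Gates

We describe networks by listing *routes*. Every named edge has its own two endpoints, and an arrow is an edge of cost zero. Edges of cost zero also join a player's source to the start of each of her routes, and its end to her sink. Players may use any path of the resulting graph.

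A *module* is an acyclic network whose players come in *groups* of $K^2$, each group having its own source and sink. A *port* is a family of edges of equal cost, indexed by the letters of an alphabet, such that no path of the module contains two of them. The common cost is the *cost of the port*.

- An *output port* $(f_a)$ belongs to one group. Each path of that group contains exactly one of its edges, and paths of other groups contain none. The port *shows* $a$ if the whole group uses $f_a$. It is *clean* if it shows some letter.
- An *input port* $q=(e_{q,a})$ of cost $c_q$ comes with a positive integer $L_q$. Its *demand* is $K^3c_qH_{L_q}$.

A *link* lets one output port $(f_a)$ feed several input ports $q$, through arbitrary maps $\varphi_q$ between the alphabets. For each letter $a$ it has a chain of new edges, joined by arrows. The chain consists of one segment for each $q$:
$$m_{a,q,L_q}\to\dots\to m_{a,q,2}\to m_{a,q,1},\qquad\text{where }m_{a,q,i}\text{ costs }Kc_q/i.$$
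The link has two kinds of players.

- There are $K$ *readers*. For each $a$ they have the route consisting of $f_a$ followed by the whole chain of $a$.
- For each $q$ and $1\le i\le L_q$ there is a *writer* $(q,i)$ with her own terminals. For each $a$ she has the route $e_{q,\varphi_q(a)}\to m_{a,q,i}$.

Port $q$ *receives* $a$ if all its writers use $e_{q,a}$. We then call this edge *warm* and the other edges of the port *cold*.

Every input port is fed by one link, and every output port has at most one link. We impose two rules.

- **(W)** The ports that a link touches lie in distinct modules.
- **(C)** The cost of an output port is positive and at least the total demand of the ports it feeds.

Chains lead only to the sinks of link players. Hence the whole graph is acyclic, and no path visits two modules. It follows that module players stay in their module. By (W) and the definition of a port, a link player uses exactly one edge of a module, which belongs to her own port. The only unlisted paths of link players are those in which writer $(q,i)$ enters a segment for $q$ early and walks to $m_{a,q,i}$. In particular, cold edges carry only module players.

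**Lemma 3.** *If an output port shows $a$, then every port $q$ that it feeds receives $\varphi_q(a)$.*

*Proof.* Let the output port have cost $c$. By (C), a chain costs at most $c/K^2$, so a reader can obtain cost at most $2c/K^2$ with letter $a$. With another letter she pays at least $c/K$. As $K>2\rho$, all readers use the chain of $a$.

Suppose some writer $(q,i)$ uses the chain of $a'\ne a$, and take $i$ minimal. She is alone on $m_{a',q,i}$ and pays at least $Kc_q/i$. By switching to $a$, she would share $e_{q,\varphi_q(a)}$ with at least $i-1$ writers and $m_{a,q,i}$ with $K$ readers. She would pay at most $2c_q/i$, so she has a $\rho$-move. ∎

Next we define four modules, called *gates*. Their output ports have an adjustable cost $c$.

| Gate | Routes | Input cost | $L_q$ |
|---|---|---|---|
| Pair | $e_a\to f_{(a,b)}\to e'_b$ | $K^3c$ | $K^3$ |
| AND | $e_0\to f_0$; $\;e'_0\to f_0$; $\;e_1\to e'_1\to f_1$ | $K^3c$ | $K^3$ |
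| Vote, with $\nu$ inputs | $e^1_a\to\dots\to e^\nu_a\to f_a$ | $K^3c/\nu$ | $K^3$ |
| Sensor | for group $h=1,2,3$: $\;e_1\to f^h_1$; $\;g_h\to f^h_0$ | $K^{15}c$ | $K^{15}$ |

The first three gates have one group. The sensor has one Boolean input port $(e_0,e_1)$ and three output ports $o_h=(f^h_0,f^h_1)$. Its edge $g_h$ costs $K^{4h-1}c$. The total demand of every gate is at most $\Lambda c$.

**Lemma 4.**

1. *A pair gate that receives $a$ and $b$ shows $(a,b)$.*
2. *An AND gate shows $0$ if either input receives $0$. It shows $1$ if both receive $1$.*
3. *A vote gate shows $a$ if all but a fraction $K^{-3}$ of its inputs receive $a$.*
4. *If a sensor receives a bit, all its outputs show that bit. Whatever its input, if $o_2$ does not show $0$ then $o_3$ shows $1$, and if $o_2$ does not show $1$ then $o_1$ shows $0$.*

*Proof.* In cases 1–3, some route with the claimed output costs a player at most $3c$. On any path with another output, the cold edges alone cost her at least $Kc/2$. Since $K>6\rho$, the claims follow.

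For the sensor, let $y$ be the total load of $e_1$, and put $z=K^{15}/(y+1)$.

- If $z\le K^{4h-4}$, a user of $g_h$ pays at least $K^{4h-3}c$ and could pay at most $2K^{4h-4}c$. So $o_h$ shows $1$.
- If $z\ge K^{4h}$, a member of group $h$ on $e_1$ pays at least $K^{4h}c$ and could pay at most $2K^{4h-1}c$. So $o_h$ shows $0$.

Receiving $1$ gives $z\le1$. Receiving $0$ gives $y\le3K^2$, so $z\ge K^{12}$. If $o_2$ does not show $0$ then $z<K^8$, and if it does not show $1$ then $z>K^4$. ∎

A vote gate with one input is a *copy gate*. We insert copy gates where (W) requires them. Negation is a link map, and a group with a single output edge supplies a constant. So we can build Boolean circuits, and they are correct on clean inputs.

We also use, bit by bit, the multiplexer
$$\operatorname{mux}(\sigma,y,y')=(\sigma\wedge y)\vee(\neg\sigma\wedge y')\vee(y\wedge y').$$
By Lemma 4(2), it copies a clean $y$ if $\sigma$ shows $1$, and a clean $y'$ if $\sigma$ shows $0$. If $y$ and $y'$ show the same value, it shows that value. In each case the remaining input need not be clean.

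In an acyclic arrangement of gates, we satisfy (C) by choosing costs from the outputs backwards. Costs then decrease in the direction of the computation. To close a cycle we need a module whose output can cost more than its input demands.

### 4.2 The Amplifier

The amplifier is built on the following encoding. An *arc* is an edge of a multigraph together with an orientation.

**Lemma 5.** *There are constants $d$ and $\kappa>0$ such that, from an instance of LINE, one can construct the following in polynomial time.*

- *A set $J$ of blocks. Each block $j$ has an explicitly listed alphabet $Z_j$ and a circuit computing a letter $\pi_j(t,w)\in Z_j$. When $w$ is a witness for $t$, each bit of $w$ is a fixed function of one of these letters.*
- *For each $j$, a $d$-regular multigraph on a set $U_j$, and a block $\beta(u)$ for each $u\in U_j$. A label for $u$ is an element of $Z_{\beta(u)}\times Z_j$. Its second component is its vote.*
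- *For each arc $(u,v)$, a polynomial-time constraint on $t$ and on the labels of $u$ and $v$.*

*For every $j$ and every witness $w$ for $t$, the following hold.*

*(a) The honest labels $(\pi_{\beta(u)}(t,w),\pi_j(t,w))$ satisfy all constraints.*

*(b) Let $\mathbf A$ and $\mathbf B$ assign to each tuple in $U_j^k$ a tuple of labels for its entries, none with vote $\pi_j(t,w)$. Draw $k$ independent uniform arcs $(u_i,v_i)$. If $\mathbf A(\mathbf u)$ and $\mathbf B(\mathbf v)$ satisfy all $k$ constraints with probability at least $2^{-\kappa k}$, then a witness $w'\ne w$ for $t$ can be computed in time $N^{O(k)}$.*

Put $D=2^{\lfloor\kappa k/4\rfloor}$, and choose $k$ so that
$$K^9D^2\le2^{\kappa k}\qquad\text{and}\qquad D\ge8K^3H_{d^k}\,(k+1)\,\Lambda^{\lceil\log_2(k+1)\rceil+2}.\tag{2}$$
The last expression is $K^{O(\log k)}$, so some $k=O(\log K\log\log K)$ suffices.

The *amplifier for block $j$*, with output cost $c$, is the following module.

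- Each $\mathbf u\in U_j^k$ has two input ports $(e_{\mathbf u,a})$ and $(e'_{\mathbf u,a})$, called its left and right *label ports*. A letter $a$ is a tuple of labels for $\mathbf u$ with a common vote. These ports have cost $d^kc/D$ and $d^k$ writers.
- Each $k$-tuple $z$ of arcs, with tails $\mathbf u$ and heads $\mathbf v$, has a group and an output port over $Z_j$. For all $a,b$, the group has the route
$$e_{\mathbf u,a}\to g_{\mathbf u,a,\mathbf v,b}\to e'_{\mathbf v,b}\to f_{z,\operatorname{vote}(b)}.$$
- Each edge $g_{\mathbf u,a,\mathbf v,b}$ is the $1$-edge of its own Boolean input port, called a *control port*. It has cost $d^kK^3c$ and $d^kK^3$ writers.

A group's source determines $\mathbf u$ and its sink determines $\mathbf v$, so its routes are its only paths. The *correct value* of a control port for $t$ is $1$ exactly when $a$ and $b$ have the same vote and satisfy the constraints of every $k$-tuple of arcs from $\mathbf u$ to $\mathbf v$.

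**Lemma 6.** *Let $w$ be a witness for $t$. Suppose that all label ports receive their honest letters and all control ports receive their correct values. Then all but a fraction $K^{-3}$ of the output ports show $\pi_j(t,w)$, or we can compute a collision in time $N^{O(k)}$.*

*Proof.* By Lemma 5(a), each player of the amplifier has a route of cost at most $4c$. Hence she pays less than $Kc$.

At most $d^kK^2$ players of the amplifier can use any given input port. So nobody uses a cold control edge. A cold label edge that is used must have more than $d^k/(DK)$ users. Thus at most $K^3D$ cold edges are used in each label port.

Call a letter *wrong* if its vote is not $\pi_j(t,w)$. Suppose that more than a fraction $K^{-3}$ of the output ports do not show $\pi_j(t,w)$. Each of their groups has a player who uses two wrong letters satisfying the group's $k$ constraints.

Wrong letters are cold, so we can number the used wrong letters of each port from $1$ to at most $K^3D$. For indices $i,i'$, let $\mathbf A$ choose the $i$-th one at each left port and $\mathbf B$ the $i'$-th one at each right port. Where there is no such letter, choose any wrong letter. Some pair $i,i'$ succeeds with probability at least $K^{-9}D^{-2}\ge2^{-\kappa k}$. Find it by enumeration and apply Lemma 5(b). ∎

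The costs of the label ports sum to only $2/D$ times the sum of the costs of the output ports. Cheap players therefore steer a far more expensive population, which is the behaviour that a Key Property limits.

### 4.3 The Ladder

**Lemma 7.** *There is $\lambda=N^{O(k)}$ such that, for every $h\ge1$, one can construct in time $\operatorname{poly}(h)N^{O(k)}$ an arrangement of modules, called a ladder of height $h$, with the following properties.*

1. *It has a control input, a data input and an output, each a string of Boolean ports.*
2. *Its output ports cost at least $2^{h-\lambda}$. The control input demands at most $2^{h+\lambda}$ in total, and the data input at most $2^\lambda$.*
3. *If the control input receives $t$ and the data input receives a witness $w$ for $t$, then the output shows $w$, or we can compute a collision.*

The point is that the demand of the data input does not depend on $h$.

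*Proof.* The ladder has rungs $0,\dots,h$. Rung $r$ has an output port over $Z_j$ for each $j\in J$, of cost $2^r\omega_j$. We choose the weights $\omega_j$ below.

Rung $0$ is a circuit that computes the letters $\pi_j(t,w)$ and assembles them with pair gates. For $r\ge1$, port $j$ is the output of a vote gate fed by all outputs of a new amplifier for $j$. That amplifier is fed as follows.

- Each control port is fed by its own circuit, which computes the correct value from $t$.
- Each label port of $\mathbf u$ is fed by its own balanced tree of pair gates. The $k+1$ leaves are copy gates reading blocks $\beta(u_1),\dots,\beta(u_k),j$ of rung $r-1$. The last link maps these letters to the corresponding tuple of labels.

Copy gates extract the bits of $w$ from rung $h$. Unless we find a collision, Lemmas 3, 4 and 6 show by induction that port $j$ of every rung shows $\pi_j(t,w)$. This proves property 3.

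It remains to satisfy (C). Let $P_{jj'}$ be the fraction of the leaves below an amplifier for $j$ that read block $j'$. The matrix $P$ is stochastic. Define the rational row vector
$$\omega=\mathbf 1(I-P/2)^{-1}=\sum_{i\ge0}2^{-i}\,\mathbf 1P^i.$$
Then $\omega P\le2\omega$ and $1\le\omega_j\le2|J|$.

Within a rung, choose costs backwards so that (C) holds with equality. The costs of the output ports of amplifier $j$ sum to at most $\Lambda2^r\omega_j$. Its label ports have equal demands, which sum to at most
$$\frac{2K^3H_{d^k}}{D}\,\Lambda2^r\omega_j.$$
A leaf demands at most $\Lambda^{\lceil\log_2(k+1)\rceil+1}$ times as much as its label port. By (2), the total demand on port $j'$ of rung $r-1$ is therefore at most
$$\frac14\sum_j2^r\omega_jP_{jj'}\le2^{r-1}\omega_{j'},$$
as (C) requires.

The final copy gates can have output cost $2^h/(N\Lambda)$. Rung $0$, and the control circuits of any one rung, have $N^{O(k)}$ gates. Choosing their costs backwards multiplies demands by at most $2^{N^{O(k)}}$. The data input feeds only rung $0$, so property 2 follows. ∎

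### 4.4 Description of the Game

The game is a binary counter with levels $i=1,\dots,\ell$. It starts from the constants $t_0=0$ and $w_0$. Level $i$ consists of the following.

1. A circuit computes the target $\tau_i=t_{i-1}+2^{\ell-i}$ and feeds it to the control input of a ladder of height $h_i$.
2. Each output bit of the ladder feeds a sensor. Let $y_i$ be the string of their middle outputs $o_2$.
3. A tree of AND gates computes $\alpha_i$. It is the conjunction of $V(\tau_i,y_i)$ and the tests "$o_1=o_3$" for all these sensors.
4. The port $\alpha_i$ feeds one more sensor. Call its second output $b_i$ and its third output $\sigma_i$.
5. Circuits compute $t_i=t_{i-1}+b_i2^{\ell-i}$ and $w_i=\operatorname{mux}(b_i,y_i,w_{i-1})$.

After the last level, a circuit computes $S(w_\ell)$. The data input of ladder $i$ is fed by
$$\operatorname{mux}(\sigma_i,\;y_i,\;S(w_\ell)).$$

The gates outside the ladders form an acyclic arrangement. Through them, the output of ladder $i$ reaches only data inputs and the control inputs of ladders $i'>i$. Choose their costs backwards. By Lemma 7(2), the demand on the output of ladder $i$ is at most $2^{h_{i+1}+\lambda'}$, where $h_{\ell+1}=0$, the heights decrease with $i$, and $\lambda'=N^{O(k)}$ does not depend on them. The choice
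$$h_i=(\ell-i+1)(\lambda+\lambda')$$
therefore satisfies (C) everywhere. The game, including the binary encoding of its costs, has size $N^{O(k)}$.

### 4.5 Correctness

*Proof of Theorem 1.* Take a $\rho$-equilibrium. Whenever Lemma 7 supplies a collision we are done, so assume that it never does. We first record two facts about a level whose target $\tau_i$ is clean.

**(i)** *If $\sigma_i$ does not show $0$, then $y_i$ shows a witness for $\tau_i$.* Indeed, $\alpha_i$ does not show $0$. If a bit of $y_i$ were not clean, its sensor would show $o_1=0$ and $o_3=1$, and $\alpha_i$ would show $0$. It would also show $0$ if $y_i$ showed a string that is not a witness.

**(ii)** *If the data input of ladder $i$ receives a witness for $\tau_i$, then $b_i$ shows $1$.* This follows from Lemmas 7 and 4.

We claim by induction that $t_i$ is clean and that $w_i$ shows a witness for it. Given the claim for $i-1$, the target $\tau_i$ is clean. If $b_i$ shows $0$, level $i$ copies $t_{i-1}$ and $w_{i-1}$. Otherwise $\sigma_i$ shows $1$, by Lemma 4(4). By (i), $y_i$ shows a witness for $\tau_i$, and the multiplexer passes it to the data input. By (ii), $b_i$ shows $1$. Then $t_i=\tau_i$ and $w_i=y_i$, which proves the claim. In particular every $b_i$ is clean.

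If $S(w_\ell)$ is not a witness for $t_\ell+1$, we have a solution. Otherwise $t_\ell+1<2^\ell$, so there is a last level $i$ with $b_i=0$. Its target is $\tau_i=t_\ell+1$.

By (ii), the data input of this level does not receive $S(w_\ell)$. By the properties of the multiplexer, $\sigma_i$ does not show $0$ and $y_i$ does not show $S(w_\ell)$. By (i), $y_i$ shows a witness for $\tau_i$. This witness and $S(w_\ell)$ form a collision.

Every case distinction above can be read off the equilibrium. So both directions of the reduction take time $N^{O(k)}$, which is polynomial for constant $\rho$.

For $\rho=2^{\lceil\log N\rceil^a}$, the size $M$ of the game satisfies $\log M=O(\log^{a+1}N\,\log\log N)$. Choose the constant $a$ with $(a+1)(1-\varepsilon)<a$. Then $2^{\log^{1-\varepsilon}M}\le\rho$ for all large $N$, which gives the second statement. ∎

## Appendix

### A Proof of Lemma 2

We adapt the "bunches" of Charikar et al. [CCC+99]. Let $\operatorname{dist}_j$ denote distance in $E'$ under the lengths $f_e(j)$. A *bunch* consists of two vertices $v,v'$ and a group $R'\subseteq B$ of $j\ge1$ players. Its *estimate* is
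$$\operatorname{dist}_j(v,v')+\sum_{u\in R'}\big(\operatorname{dist}_1(\text{source}_u,v)+\operatorname{dist}_1(v',\text{sink}_u)\big).$$
The functions $f_e$ are monotone and subadditive. So following these shortest paths and removing cycles gives a proposal whose price is at most the estimate.

By enumerating $v,v',j$ and sorting the players, we can find a bunch with estimate at most $C_{R'}(\mathbf s)/(4H)$ whenever one exists. It therefore suffices to show the following. Given a proposal for $R$ of price $F$, with $\Pi=C_R(\mathbf s)>0$, some bunch has estimate at most $6n^{2/3}(F/\Pi)\,C_{R'}(\mathbf s)$.

Call $C_u(\mathbf s)$ the *prize* of $u$. Discard the players whose prize is below $\Pi/(2n)$. A total prize of at least $\Pi/2$ remains. Give edge $e$ the weight $f_e(r_e)$, and put $\theta=n^{1/3}$. If some remaining proposed path has weight at most $2F/\theta$, its player alone forms the required bunch.

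Otherwise, take from each remaining path its shortest prefix and its shortest suffix of weight more than $F/\theta$. The total edge weight is $F$. By averaging, some edge $e$ lies in prefixes of total prize at least $\Pi/(2\theta)$. Among those players, some edge $e'$ lies in suffixes of total prize $\Pi'\ge\Pi/(2\theta^2)$. Let $R'$ consist of these last players, so that $j\le2n\Pi'/\Pi$.

Let $v$ be the start of $e$ and $v'$ the end of $e'$. On each of the $j$ paths, the parts before $v$ and after $v'$ weigh at most $F/\theta$ each. Hence $v$ precedes $v'$. Suppose that $r'_a$ of the $j$ middle parts contain edge $a$. By concavity, the average length of a middle part under the lengths $f_a(j)$ is
$$\sum_a\frac{r'_a}{j}f_a(j)\le\sum_af_a(r'_a)\le F.$$
The estimate is therefore at most
$$F+\frac{2jF}{\theta}\le\Big(2\theta^2+\frac{4n}{\theta}\Big)\frac{F\,\Pi'}{\Pi}=6n^{2/3}\,\frac{F\,\Pi'}{\Pi}.\qquad∎$$

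### B Proof of Lemma 5

We combine low-degree encoding and composition [AS98, ALM+98], degree reduction as in [Din07], and the parallel repetition argument of [Raz98, Hol09], specialised to expanders as in [RR12]. We give the details because every block must be checkable, and because the second witness must be computable.

We use two published facts.

- **Low-degree test** [ALM+98, FS95]. There are constants $C_0,\delta_0>0$ with the following property. Let $|\mathbb F|\ge C_0r^3$ and $f:\mathbb F^M\to\mathbb F$. Suppose that univariate polynomials $g_{\xi,\xi'}$ of degree at most $r$ satisfy $g_{\xi,\xi'}(\theta)=f(\xi+\theta\xi')$ for all but a fraction $\delta\le\delta_0$ of the triples $(\xi,\xi',\theta)$. Then $f$ is within relative distance $2\delta$ of a polynomial of total degree at most $r$.
- **Expanders** (see [Din07]). For some constant $d_0$, one can construct in polynomial time $d_0$-regular multigraphs on any number of vertices, with edge expansion at least a positive constant.

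For small $\delta$, the first fact extends to vector-valued $f$, with distance $4\delta$. Indeed, each $\langle c,f\rangle$ is $2\delta$-close to a unique polynomial $P_c$. Uniqueness makes $P_c$ linear in $c$, say $P_c=\langle c,P\rangle$. A random $c$ detects any given disagreement between $f$ and $P$ with probability at least $1/2$.

#### B.1 Self-Checking Encodings

Let $Z$ be a set of bit strings, given by a circuit of size $N$ and a known element $z_0$. A *system* for $Z$ has blocks $j$. Each block has a set $Z_j$ of bit strings, also given by a circuit, and a map $\pi_j:Z\to Z_j$. Every bit of $z$ must appear at a fixed position of some $\pi_j(z)$.

An *assignment* $a$ chooses some $a_j\in Z_j$ for every $j$. A *check* compares two bits of $a$, and a *test* is a random check sampled with $O(\log N)$ coins. A test *certifies* a statement if every assignment that violates the statement fails the test with probability at least a positive absolute constant.

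A system must also have a decoder $a\mapsto z(a)\in Z$ and, for each block, a test $T_j$ that certifies $a_j=\pi_j(z(a))$. Every encoding $(\pi_j(z))_j$ must pass all checks. All these objects must be computable in polynomial time.

We use two immediate rules.

- Running a random one of constantly many tests certifies the conjunction of their statements. Each of these tests may assume the statements of the earlier ones.
- Running a random member of a family of tests, all with the same constant, certifies that at most any fixed positive fraction of their statements are false.

**Claim 1.** *Every $Z$ has a system in which the sets $Z_j$ have circuits of size $\operatorname{polylog}N$.*

*Proof.* Put $h=\lceil\log N\rceil$, $\mu=\lceil\log N/\log h\rceil$, $M=3\mu$ and $r=3hM$. Let $\mathbb F$ have characteristic two and size $\Theta(r^3)$, with a large constant. Then $|\mathbb F|^M=N^{O(1)}$. Fix $I\subset\mathbb F$ of size $h$.

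*Equations.* Assume that the circuit consists of NAND gates, and index its wires by $I^\mu$. Attach the equation $y_3=1+y_1y_2$ to the triple of wires of each gate. To the triple $(v,v,v)$, attach $y_1^2=y_1$ if $v$ is an input, $y_1=1$ if it is the output, and $y_1=0$ if it is unused. All other triples get the trivial equation. The solutions over $\mathbb F$ correspond bijectively to $Z$.

Interpolating the coefficients gives a polynomial $Q(\xi,y_1,y_2,y_3)$ such that $Q=0$ is the equation of $\xi$, for each $\xi\in I^M$. It has degree less than $h$ in each coordinate of $\xi$.

For a function $F$ on $\mathbb F^M$, let $L_iF$ be its Lagrange interpolation in coordinate $i$ from the values with $\xi_i\in I$. Write $\xi=(\xi^1,\xi^2,\xi^3)$. Consider polynomial maps $P=(A,F_0,\dots,F_M)$ that satisfy, for $1\le i\le M$,
$$\begin{gathered}A(\xi)=A(\xi^1,0,0),\qquad A=L_iA,\qquad F_i=L_iF_{i-1},\qquad F_M=0,\\F_0(\xi)=Q\big(\xi,A(\xi^1,0,0),A(\xi^2,0,0),A(\xi^3,0,0)\big).\end{gathered}\tag{3}$$
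The first two identities say that $A$ is the low-degree extension of an assignment to the wires. This determines all the $F_i$. Then $F_M=0$ says that $F_0$ vanishes on $I^M$. So the solutions of (3) are exactly one map $P_z$ for each $z\in Z$, and $P_z$ has degree at most $r$.

The identities at $\xi$ involve at most $Mh+4\le r$ points. Let $\Gamma_\xi$ be a curve of degree less than $r$ that passes through them at fixed parameters.

*Blocks.* Write the elements of $\mathbb F^{M+2}$ in a systematic binary code of constant relative distance. To *compare* two values, check a random position. This certifies that they are equal. There are three kinds of block.

- A point $\xi$ holds one value.
- A line $\theta\mapsto\xi+\theta\xi'$ holds the value table of a polynomial map of degree at most $r$.
- A curve $\Gamma_\xi$ holds the value table of a polynomial map of degree at most $r^2$ whose values at the fixed parameters satisfy (3) at $\xi$.

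The encoding of $z$ consists of the restrictions of $P_z$.

*Tests.* The *line test* compares a random line, at a random parameter, with the point block there. It certifies that the point blocks are within distance $1/100$ of a polynomial map $P$ of degree at most $r$. Assume this from now on.

The *point test* at $\xi$ picks a random direction $\xi'$. It compares that line with the point blocks at parameter $0$ and at a random parameter $\theta$. Suppose that block $\xi$ does not hold $P(\xi)$. For each direction, either the values at $0$ differ, or the line's table differs from $P$ at all but $r$ parameters. The point block at $\xi+\theta\xi'$ agrees with $P$ with probability at least $0.98$. So this test certifies that block $\xi$ holds $P(\xi)$.

The *restriction test* for a line or curve picks a random parameter, compares the table with the point block there, and runs the point test there. Distinct polynomials of degree at most $r^2$ differ at most parameters. So this test certifies that the block holds the restriction of $P$.

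Running the restriction test on a random $\Gamma_\xi$ certifies that $P$ satisfies (3) at half of the points or more. These identities have degree at most $3r$. By the Schwartz–Zippel lemma they then hold everywhere, and $P=P_z$ for some $z\in Z$.

The test $T_j$ runs the line test, the restriction test on a random $\Gamma_\xi$, and the point or restriction test of block $j$. The decoder recovers each $P(\xi)$ by decoding the point table along all lines through $\xi$ and taking the majority. It reads off $z$, and returns $z_0$ if this does not give an element of $Z$. ∎

**Claim 2.** *Every $Z$ has a system whose blocks have $O(\log N)$ bits.*

*Proof.* Apply Claim 1 to $Z$. Then apply it again to each $Z_j$, with known element $\pi_j(z_0)$. The new blocks are the inner blocks $(j,j')$, which have $\operatorname{poly}(\log\log N)$ bits. The inner decoders turn an assignment into an outer assignment, to which we apply the outer decoder.

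To simulate an outer check, run the inner tests of the two inner blocks that hold its bits, and compare those bits. This certifies that the outer assignment passes the check. The test for $(j,j')$ runs the simulation of $T_j$ and the inner test of $j'$. ∎

#### B.2 The Constraint Graphs

Let $\mathrm{Enc}$ be a binary code of constant relative distance. Apply Claim 2 to
$$Z=\{(\mathrm{Enc}(t),t,w):w\text{ is a witness for }t\}.$$
This gives $J$, the alphabets $Z_j$ and the maps $\pi_j(t,w)$, which we extend arbitrarily to non-witnesses.

Let $T_j^t$ run $T_j$ together with the following test. Pick a random position of the codeword, run the test of the block that holds it, and compare that bit with the corresponding bit of $\mathrm{Enc}(t)$. Then $T_j^t$ certifies that
$$z(a)=(\mathrm{Enc}(t),t,w')\quad\text{for some }w',\qquad\text{and}\qquad a_j=\pi_j(t,w').\tag{4}$$
The blocks that it reads do not depend on $t$.

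The set $U_j$ has two vertices for each outcome of the coins, one for each side of the check. Let $\beta(u)$ be the block read on that side. A comparison with a constant uses the same block on both sides. There are four kinds of edge, and all of them require equal votes.

1. The two vertices of a check are joined. Their first components must pass the check.
2. The vertices with the same block are joined by an expander. Their first components must be equal.
3. All vertices are joined by an expander, with no further requirement.
4. Each vertex has a loop, which requires its two labels to be equal. If $\beta(u)=j$, it also requires the first component to equal the vote.

The graph is regular of constant degree $d$, and property (a) holds. The constraint of each arc has the form $\phi(\text{tail label})=\psi(\text{head label})$, for functions whose values have $O(\log N)$ bits.

**Claim 3.** *There is a constant $\epsilon>0$ with the following property. Suppose that labelings $A$ of the tails and $B$ of the heads satisfy all but a fraction $\epsilon$ of the arcs, and never use the vote $\pi_j(t,w)$. Then a witness $w'\ne w$ for $t$ can be computed in polynomial time.*

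*Proof.* By the loops, $A$ and $B$ agree on all but a fraction $d\epsilon$ of the vertices. So $A$ alone violates a fraction $O(\epsilon)$ of the arcs.

Let $a_j$ be the most frequent vote. For $j'\ne j$, let $a_{j'}$ be the most frequent first component among the vertices with block $j'$, chosen arbitrarily if there are none. By expansion, all but a fraction $O(\epsilon)$ of the vertices $u$ have first component $a_{\beta(u)}$. Thus $a$ fails $T_j^t$ with probability $O(\epsilon)$, and (4) holds if $\epsilon$ is small. Since $a_j\ne\pi_j(t,w)$, we have $w'\ne w$. ∎

#### B.3 Repetition

We now prove property (b). Let $\eta$ be a small constant, and put $\kappa=\eta^3/8$. Logarithms are binary, and distances between distributions are in $\ell_1$.

Let $X_i$ consist of the $i$-th arc and an independent uniformly random parity function. Let $W_i$ be the event that the two sides $\phi$ and $\psi$ of the $i$-th constraint have the same parity. For $C\subseteq[k]$, write $W_C=\bigcap_{i\in C}W_i$. By assumption, $\Pr[W_C]\ge2^{-\kappa k}$ for every $C$.

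*Choosing a coordinate.* Starting from $C=\emptyset$, add $i$ to $C$ as long as some $i$ has $\Pr[W_i\mid W_C]<1-\eta$. This stops with $|C|\le\kappa k/\eta\le k/2$. Let $\tilde P$ be the distribution conditioned on $W_C$.

For $i\notin C$, let $D_i$ consist of a fair coin and, according to that coin, $u_i$ or $v_i$. Let $Q$ consist of these $D_i$ and of $(X_i)_{i\in C}$. Let $Y$ consist of the $|C|$ parities on the side of $\mathbf A$ in the coordinates of $C$.

Given $Q$, the variables $X_i$ with $i\notin C$ are independent under the original distribution $P$. Superadditivity of relative entropy and Jensen's inequality give
$$\sum_{i\notin C}\mathbb E_{\tilde P}\,\mathrm{KL}\big(\tilde P_{X_i\mid Q,Y}\,\big\|\,P_{X_i\mid D_i}\big)\le\mathbb E_{\tilde P}\log\frac1{P(W_C,Y\mid Q)}\le|C|+\kappa k.$$
For some $i\notin C$ the summand is at most $\eta^2/2$. By Pinsker's inequality, the corresponding expected distance is at most $\eta$. Fix this $i$, and let $\Omega$ be $(Q,Y)$ with $D_i$ removed.

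*The arc is nearly independent of $\Omega$.* Let $f_\Omega$ and $g_\Omega$ be the densities of $u_i$ and $v_i$ under $\tilde P$ given $\Omega$, relative to the uniform distribution. The coin in $D_i$ is independent of everything else. So $\tilde P_{\Omega,X_i}$ is within $2\eta$ of both
$$\tilde P_\Omega\,P_{X_i}\,f_\Omega(u_i)\qquad\text{and}\qquad\tilde P_\Omega\,P_{X_i}\,g_\Omega(v_i).$$
Hence $\mathbb E|f_\Omega(u)-g_\Omega(v)|\le4\eta$ for a uniform arc $(u,v)$ independent of $\Omega$.

The loops give $\mathbb E|f_\Omega(v)-g_\Omega(v)|\le4d\eta$, and so $\mathbb E|f_\Omega(u)-f_\Omega(v)|=O(\eta)$. The function $f_\Omega$ has mean $1$. Applying edge expansion to its level sets gives $\mathbb E|f_\Omega(u)-1|=O(\eta)$. Therefore $\tilde P_{\Omega,X_i}$ is within $O(\eta)$ of the product $\tilde P_\Omega\times P_{X_i}$.

*Extracting labelings.* Condition on $X_i$ and on $Q$ without $D_i$. Under $P$, the tuples $\mathbf u$ and $\mathbf v$ are then independent, because one endpoint of every other arc is known. The event $W_C\cap\{Y=y\}$ is the intersection of an event about $\mathbf u$ and an event about $\mathbf v$.

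So under $\tilde P$, given $\Omega$ and $X_i$, the labels $\mathbf A(\mathbf u)_i$ and $\mathbf B(\mathbf v)_i$ are independent. Their distributions depend only on $(\Omega,u_i)$ and $(\Omega,v_i)$, respectively.

For fixed $\Omega$, sample labels $A(u)$ and $B(v)$ independently from these distributions. Where one is undefined, use any label whose vote is not $\pi_j(t,w)$. Since $\tilde P[W_i]\ge1-\eta$, for some $\Omega$ these labels pass a random parity check on a uniform arc with probability $1-O(\eta)$. A violated constraint fails half of its parity checks. So the expected fraction of violated arcs is $O(\eta)$, which is at most $\epsilon$ for small $\eta$.

The probability space has $N^{O(k)}$ points. We can therefore find $C$, $i$ and $\Omega$ by enumeration, and fix the labels by conditional expectations. None of them has vote $\pi_j(t,w)$, so Claim 3 yields the witness $w'\ne w$. ∎
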